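# Well-posedness in the energy space and global solutions for the full dispersion Boussinesq system with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional full dispersion Boussinesq system with surface tension is locally well-posed in $H^s\times H^{s+1/2}$ for every $s\ge0$, and globally well-posed for data that are small in the energy space $L^2\times H^{1/2}$. In two dimensions we prove local well-posedness for $s>5/4$. No non-cavitation condition is needed.

## 1. Introduction

Fix $\beta>0$ and $n\in\{1,2\}$. We study
$$
\partial_t\eta+K(D)\nabla\cdot u+\nabla\cdot(\eta u)=0,\qquad \partial_tu+\nabla\eta+\tfrac12\nabla|u|^2=0 \tag{1.1}
$$
on $\mathbb R^n$, where $K(\xi)=(1+\beta|\xi|^2)\tanh|\xi|/|\xi|$. Write $U=(\eta,u)$ and $\mathcal H^s=H^s\times H^{s+1/2}$. The unknowns are real, and $u$ is curl-free if $n=2$. "Smooth" means belonging to every $\mathcal H^s$. Smooth solutions conserve the Hamiltonian
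$$E(U)=\tfrac12\int \eta^2+u\cdot K(D)u+\eta|u|^2 .$$

### Previous results

Kalisch and Pilod [KP] proved local well-posedness for $s>5/2$ if $n=1$ and for $s>3$ if $n=2$, under the non-cavitation condition $\inf(1+\eta_0)>0$. Wang [W] gave another proof.

Paulsen [P] lowered the one-dimensional threshold to $s>2$ (the analogous exponent for $n=2$ is $5/2$). He obtained the lifespan $\varepsilon^{-1}$ for the system with nonlinearity parameter $\varepsilon$ and shallowness parameter $\mu$. For $\beta>1/3$ and $s>5/2+n/4$, Kamet and Tesfahun [KaT] recently obtained the lifespans $(\mu^{1/4}/\varepsilon)^{4/3}$ if $n=1$ and $(\mu^{1/4}/\varepsilon)^{2-}$ if $n=2$.

All these results are local in time and assume non-cavitation or a stronger condition. The small data global results of [DST, D] concern a different system, whose nonlinearity contains the smoothing operator $\tanh(D)/D$.

For the scalar model $u_t+|D|^{1/2}u_x+uu_x=0$, which has the same order of dispersion, the best threshold we know is $u\in H^\sigma$ with $\sigma>3/4$ ([MPV]; see also [AL]). This corresponds to $s>1/4$ here.

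### New results

Let $C_\beta$ be the best constant in the Sobolev inequality $\int_{\mathbb R}u^4\le C_\beta\langle K(D)u,u\rangle^2$.

**Theorem 1.** *Let $n=1$ and $s\ge0$.*

*(a) For each $R>0$ there is $T=T(R,\beta)>0$ such that smooth data with $\|U_0\|_{\mathcal H^0}<R$ have smooth solutions on $[-T,T]$. The solution map extends uniquely to a continuous map*
$$\{U_0\in\mathcal H^s:\|U_0\|_{\mathcal H^0}<R\}\to C([-T,T];\mathcal H^s).$$
*Its values solve (1.1) in distributions, conserve $E$, and satisfy $\|U(t)\|_{\mathcal H^s}\le C_{s,R}\|U_0\|_{\mathcal H^s}$. If $s>1$, the solution is unique in $L^\infty([-T,T];\mathcal H^s)$.*

*(b) If $U_0\in\mathcal H^s$ satisfies*
$$2E(U_0)<1/C_\beta,\qquad \langle K(D)u_0,u_0\rangle<2/C_\beta, \tag{1.2}$$
*then the solution is global. It is bounded in $\mathcal H^0$, and $\|U(t)\|_{\mathcal H^s}\le C_se^{C_s|t|}\|U_0\|_{\mathcal H^s}$. In particular, this holds whenever $\|U_0\|_{\mathcal H^0}$ is small.*

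**Theorem 2.** *Let $n=2$ and $s>5/4$. For each $R>0$ there is $T>0$ such that every $U_0$ with $\|U_0\|_{\mathcal H^s}<R$ has a solution in $C([-T,T];\mathcal H^s)$. It is unique in $L^\infty([-T,T];\mathcal H^s)$ and depends continuously on $U_0$.*

For $0\le s\le1$, uniqueness in Theorem 1 means uniqueness among limits of smooth solutions. We do not claim that the thresholds are sharp.

The system with parameters $\varepsilon,\mu\le1$ reduces to (1.1) under $U\mapsto\varepsilon U(\sqrt\mu t,\sqrt\mu x)$. So its one-dimensional solutions are global once $\varepsilon\mu^{-1/4}\|U_0\|_{\mathcal H^0}$ is small. This includes the long wave regime $\varepsilon\sim\mu\ll1$. Unlike [P, KaT], we do not assert bounds for higher norms that are uniform in $\mu$.

### Method

Theorem 2 uses the modified energy of [KP, W], applied only at high frequencies, and short-time Strichartz estimates as in [KoT].

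For Theorem 1, a partial normal form [S] reduces each frequency piece to a skew-adjoint linear equation with a perturbative source. Bilinear and $L^6_tL^\infty_x$ bounds then follow from interaction Morawetz identities. Here we follow ideas of Planchon and Vega [PV] and of Ifrim and Tataru [IT1, IT2], who treat cubic equations. The quadratic system (1.1) needs two further ingredients for its linearization: a weakened bilinear bound (Lemma 5.3) and a cancellation between the two directions of propagation (formula (5.6)). Frequency envelopes and the notation $\mathcal L$ come from Tao [T]; see also [IT3].

By time reversal we consider only $t\geq 0$. All constants may depend on $\beta$.

## 2. Energy estimates and proof of Theorem 2

In this section $N,M\in\{1,2,4,\dots\}$, the $f_N$ are inhomogeneous Littlewood–Paley pieces, and $f_{\ll N}=\sum_{M\le N/16}f_M$. Put
$$a_N(U)=N^{-1/2}\|\eta_N\|_2+\|u_N\|_2,\qquad \|U\|_d=\sup_N\frac{a_N(U)}{d(N)},$$
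$$\mathcal C(U)=\sum_N\big(N^{1/2}\|\eta_N\|_\infty+N\|u_N\|_\infty\big).$$
A *weight* is a nonincreasing function $d:[1,\infty)\to(0,\infty)$ with $d(x)\le C_d\,d(2x)$. For differences we use $d_*(x)=x^{1/4}$, which is not a weight.

**Lemma 2.1.** *Let $U,U'\in L^\infty([0,T];\mathcal H^s)$, $s>1$, be solutions with $|\eta|,|\eta'|\le\ell$. Suppose $\mathcal C=1+\mathcal C(U)+\mathcal C(U')$ is integrable. Then*
$$\|(U-U')(t)\|_d\le C\exp\Big(C'\int_0^t\mathcal C\Big)\|(U-U')(0)\|_d$$
*in each of the following cases:*

1. *$d=d_*$, with $C'=C'(\ell)$;*
2. *$U$ is smooth, $U'=0$ and $d$ is a weight, with $C'=C'(\ell,C_d)$;*
3. *$U,U'$ are smooth and $d=N^{-k}$, with $C'$ depending on higher norms of $U,U'$.*

*Proof.* Let $\tilde U=U-U'$, $\bar U=(U+U')/2$ and $a_N=a_N(\tilde U)$. The nonlinear terms for $\tilde U$ are $\nabla\cdot(\bar\eta\tilde u+\bar u\tilde\eta)$ and $\nabla(\bar u\cdot\tilde u)$. Since $\tilde u$ is curl-free,
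$$
\begin{aligned}
\partial_t\tilde\eta_N+(K(D)+\bar\eta_{\ll N})\nabla\cdot\tilde u_N+\bar u_{\ll N}\cdot\nabla\tilde\eta_N&=F_N,\\
\partial_t\tilde u_N+\nabla\tilde\eta_N+\bar u_{\ll N}\cdot\nabla\tilde u_N&=G_N .
\end{aligned}
$$
Place $\bar U$ in $L^\infty$ in every product, and use $\|[P_N,f]\|_{L^2\to L^2}\lesssim N^{-1}\|\nabla f\|_\infty$ for its low frequencies. This gives
$$N^{-1/2}\|F_N\|_2+\|G_N\|_2\lesssim\mathcal C\sum_M\min\{1,(N/M)^{1/2}\}\,a_M. \tag{2.1}$$
In case 2 we instead take $\bar U=\tilde U=U$ and always place the factor of higher frequency in $L^2$. Then only $M\gtrsim N$ occurs in (2.1). In case 3 the terms with $M\ll N$ contain $\bar U$ at frequency $\sim N$, so they gain any power of $N$. In all three cases the left side of (2.1) is $\lesssim\mathcal C\,d(N)\|\tilde U\|_d$.

Choose $N_0\gg1+\ell$ and set
$$E_N=\|\tilde\eta_N\|_2^2+\langle K(D)\tilde u_N,\tilde u_N\rangle+\mathbf 1_{N\ge N_0}\int\bar\eta_{\ll N}|\tilde u_N|^2 .$$
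Since $K\sim\langle\xi\rangle$, we have $E_N\sim Na_N^2$ with constants independent of $\ell$.

In $E_N'$ the linear terms cancel. The transport terms in the quadratic part are $O(\|\nabla\bar u\|_\infty Na_N^2)$, by integration by parts and the commutator bound for $K(D)$ at frequency $N$.

For $N\ge N_0$, the two terms containing both $\bar\eta_{\ll N}$ and $\tilde\eta_N$ combine to $2\int\tilde\eta_N\nabla\bar\eta_{\ll N}\cdot\tilde u_N$. This and the remaining terms are controlled by
$$\|\nabla\bar\eta_{\ll N}\|_\infty\lesssim N^{1/2}\mathcal C,\qquad \|\partial_t\bar\eta_{\ll N}\|_\infty+N\|\bar\eta_{\ll N}\bar u_{\ll N}\|_\infty\lesssim(1+\ell)N\mathcal C .$$
For $N<N_0$ we estimate $\bar\eta_{\ll N}\nabla\cdot\tilde u_N$ directly.

Hence $E_N'\le C'\mathcal C\,Nd(N)^2\|\tilde U\|_d^2$. Integrate, take the supremum over $N$, and apply Gronwall's inequality. ∎

**Lemma 2.2.** *Smooth data have a unique local smooth solution. It continues as long as $\sup|\eta|$ and $\int\mathcal C(U)\,dt$ stay bounded.*

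*Proof.* Add $\epsilon\Delta U$ to the right side of (1.1). The nonlinearity maps $\mathcal H^k$ to $\mathcal H^{k-1}$ for $k>1$, so the contraction principle gives smooth local solutions.

Case 2 of Lemma 2.1 holds uniformly in $\epsilon$. Indeed, the new terms in $E_N'$ are nonpositive for $N<N_0$, and are at most $\epsilon(-cN+C\ell)N^2a_N^2\le0$ for $N\ge N_0$.

The norm with weight $N^{-4}$ controls $\ell$ and $\mathcal C$, which gives a lifespan independent of $\epsilon$. The weights $N^{-k}$ bound all higher norms on that interval. By Arzelà–Ascoli, a subsequence converges locally to a smooth solution as $\epsilon\to0$. Uniqueness and continuation follow from Lemma 2.1. ∎

**Lemma 2.3.** *Let $s\geq0$ and let $\mathcal O\subset\mathcal H^s$ be open. Suppose smooth data in $\mathcal O$ have smooth solutions on $[0,T]$ such that, for all weights $d$,*
$$\|U(t)\|_d\le C(C_d)\|U_0\|_d,\qquad \|U(t)-U'(t)\|_{d_*}\le C\|U_0-U_0'\|_{d_*}. \tag{2.2}$$
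*Then the solution map has a unique continuous extension $\mathcal O\to C([0,T];\mathcal H^s)$. Its values solve (1.1) and satisfy $\|U(t)\|_{\mathcal H^s}\lesssim\|U_0\|_{\mathcal H^s}$.*

*Proof.* Let nonzero smooth data $U_0^j$ converge in $\mathcal O$. Put
$$c_j(x)=\sup_M\min(M/x,x/M)^{1/4}M^{s+1/2}a_M(U^j_0).$$
The sequences $(c_j(N))_N$ converge in $\ell^2$, and their norms are $\sim\|U_0^j\|_{\mathcal H^s}$. The functions $x^{-s-1/2}c_j(x)$ are weights with a common $C_d$. Thus $N^{s+1/2}a_N(U^j(t))\lesssim c_j(N)$, and the high frequency tails are uniformly small.

By the second bound in (2.2), each dyadic piece of $U^j$ is Cauchy. So $U^j$ converges in $C([0,T];\mathcal H^s)$, and the quadratic products converge in $L^1_x$. Since this holds for every convergent sequence of smooth data, the extension is well defined and continuous. ∎

**Proof of Theorem 2.** Let $U$ be any solution with $\|U\|_{L^\infty([0,T];\mathcal H^s)}\le A$, where $T\le1$. Set $\psi=K(D)^{-1/2}\eta+i|D|^{-1}\nabla\cdot u$ and $\varpi=|\xi|\sqrt K$. Since $H^s$ is an algebra,
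$$\|\psi_N\|_2+N^{-1}\|(\partial_t-i\varpi(D))\psi_N\|_2\lesssim N^{-s-1/2}(A+A^2).$$

On an annulus, $N^{-3/2}\varpi(N\xi)$ converges in $C^\infty$ to $\sqrt\beta|\xi|^{3/2}$, whose Hessian is nondegenerate. For large $N$, stationary phase therefore bounds the kernel of $e^{it\varpi(D)}P_N$ by $CN^2(1+N^{3/2}|t|)^{-1}$. The $TT^*$ argument and Young's inequality give
$$\|e^{it\varpi(D)}f_N\|_{L^qL^\infty}\lesssim N^{1-3/(2q)}\|f_N\|_2\qquad(q>2).$$

Apply this with Duhamel's formula on $N$ intervals of length $T/N$, and sum the $q$-th powers:
$$N\|\psi_N\|_{L^qL^\infty}\lesssim N^{3/2-1/(2q)-s}(A+A^2).$$
The exponent is negative for $q$ close to $2$. Since $u$ is curl-free, $\psi_N$ controls $N^{-1/2}\eta_N$ and $u_N$ in $L^\infty$. Using Bernstein's inequality for bounded $N$, we get
$$\int_0^T\mathcal C(U)\,dt\lesssim T^{1/2}(A+A^2).$$
Uniqueness now follows from Lemma 2.1. For smooth data of norm less than $R$, case 2 with the weights from the proof of Lemma 2.3 gives $\|U(t)\|_{\mathcal H^s}\le C_s\exp(C(A)T^{1/2})R$. Take $A=4C_sR$ and $T$ small. A continuity argument and Lemma 2.2 give existence on $[0,T]$ and (2.2). Lemma 2.3 completes the proof. ∎

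## 3. The one-dimensional setting

From now on $n=1$. Put $W=\sqrt K$ and $\omega(\xi)=\xi W(\xi)$. Then $W$ is a positive even symbol of order $1/2$, and $\omega-\sqrt\beta\,\xi^{3/2}$ is a symbol of order $-1/2$ on $\xi\ge1$. We write $\gamma[x,y]=(\gamma(x)-\gamma(y))/(x-y)$ for divided differences.

The variables $v_\pm=\frac12(u\pm W(D)^{-1}\eta)$ solve
$$(\partial_t+ia\omega(D))v_a=Q_a(v,v),\qquad a=\pm .$$
The symmetric form $Q_a(v,z)$ acts on $(v_b,z_c)$ with symbol
$$q_{abc}=-\frac{i\xi}{4aW(\xi)}\big(aW(\xi)+bW(\xi_1)+cW(\xi_2)\big),\qquad\xi=\xi_1+\xi_2. \tag{3.1}$$

Let $v$ be a smooth solution on $[0,T]$. We treat two cases at once.

* **(S)** $z=v$, and $d$ is a weight.
* **(L)** $z$ is a smooth solution of the linearized equation $(\partial_t+ia\omega(D))z_a=2Q_a(v,z)$, and $d=d_*$.

**Blocks.** Let $\delta>0$ be small, depending only on $\beta$. Fix an even smooth $\phi\ge0$ supported in $[-1,1]$ with $\sum_k\phi(\cdot-k)=1$. A *block* is a pair $\alpha=(a,k)\in\{\pm\}\times\mathbb Z$, and $a$ is its sign. Set
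$$\phi_\alpha(\xi)=\phi(\delta^{-1}\operatorname{arsinh}\xi-k),\quad \xi_\alpha=\sinh\delta k,\quad N_\alpha=\langle\xi_\alpha\rangle,\quad z_\alpha=\phi_\alpha(D)z_a,\quad e_\alpha=N_\alpha^{1/2}v_\alpha .$$
The support of $\phi_\alpha$ lies in $|\xi-\xi_\alpha|\le2\delta N_\alpha$, and each dyadic range contains $O(1/\delta)$ blocks. A function is *$\alpha$-localized* if its spectrum lies in $|\xi-\xi_\alpha|\le4\delta N_\alpha$.

Two blocks are *separated* if the ratio of the larger frequency $N_\alpha$ to the smaller is at least $5/4$. They are *well separated* if it is at least $3/2$. We abbreviate $N=N_\alpha$.

**Proposition 3.1.** *Given $R\ge1$ and $C_d$, there is $T_0>0$ with the following property. If $T\le T_0$ and $\sup_\nu\|e_\nu(0)\|_2\le R$, then in both cases*
$$\sup_\alpha\frac{\|z_\alpha\|_{L^\infty L^2}}{d(N_\alpha)}\le2Z_0,\qquad Z_0:=\sup_\alpha\frac{\|z_\alpha(0)\|_2}{d(N_\alpha)} .$$

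The proof occupies the rest of this section and Sections 4–6.

**Conventions.** We use a bootstrap constant $\Gamma$ and a large parameter $H_0$, and we set $T_0=H_0^{-10}$. In this proof $C$ depends only on $\beta$, and not on $\delta$. Implicit constants may depend on $\beta,\delta,\Gamma,C_d$, but not on $H_0$, $T$ or the blocks. The notation $o(1)$ refers to $H_0\to\infty$, uniformly in the blocks.

Let $f^y=f(\cdot+y)$, and define
$$[\![f,g]\!]=\sup_y\|fg^y\|_{L^2_{t,x}} .$$
We write $\mathcal L(f_1,\dots,f_k)$ for any expression $\int\prod_j f_j^{y_j}\,d\sigma(y)$, where $\sigma$ is a time-independent measure of total variation $\lesssim1$. Translation-invariant bounds for products extend to $\mathcal L$.

**The model operator.** Let $u_{<\alpha}=\sum_{N_\nu\le\delta N}v_\nu$, and let $\eta_{<\alpha}$ be the same frequency truncation of $\eta$. Both are real. Define
$$\mathcal P_\alpha=\partial_t+ia\omega(D)+\frac i2\sum_{j=1}^2\big(V_j\gamma_j(D)+\gamma_j(D)V_j\big),$$
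$$V_1=u_{<\alpha},\quad\gamma_1=\xi,\qquad V_2=N^{-1/2}\eta_{<\alpha},\quad\gamma_2=\frac{aN^{1/2}\xi}{2W(\xi)} .$$
Both coefficients have the form $V_j=\sum_{N_\nu\le\delta N}\mathcal L(v_\nu)$.

Let $J_\gamma(f,g)$ be the sesquilinear multiplier with symbol $\gamma[\xi_1,\xi_2]$, where $\xi_1,\xi_2$ are the frequencies of $f,g$. For real $\gamma$ we have $\partial_xJ_\gamma(f,g)=i\gamma(D)f\,\bar g+f\,\overline{i\gamma(D)g}$. Hence
$$\partial_t(f\bar g)+\partial_xJ(f,g)=\mathcal P_\alpha f\,\bar g+f\,\overline{\mathcal P_\alpha g}, \tag{3.2}$$
$$J(f,g)=aJ_\omega(f,g)+\tfrac12\sum_j\big(J_{\gamma_j}(V_jf,g)+J_{\gamma_j}(f,V_jg)\big).$$

If $\partial_t\rho_i+\partial_xj_i=s_i$ for $i=1,2$, then differentiating $\iint_{x<y}\rho_1(x)\rho_2(y)$ in time gives the interaction inequality
$$\Big|\iint(\rho_1j_2-j_1\rho_2)\,dx\,dt\Big|\le2\prod_{i=1}^2\big(\|\rho_i\|_{L^\infty L^1}+\|s_i\|_{L^1_{t,x}}\big). \tag{3.3}$$

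For smooth $\alpha$-localized $f$, put
$$\mathcal M_\alpha(f)^2=\|f\|_{L^\infty L^2}^2+\|f\,\mathcal P_\alpha f\|_{L^1_{t,x}},$$
$$\|f\|_{X_\alpha}=\|f\|_{L^\infty L^2}+\sup_{\nu\text{ separated from }\alpha}\max(N,N_\nu)^{1/4}[\![f,e_\nu]\!] .$$

## 4. The normal form

Let $p=\phi_\alpha$ or $p=\xi\phi_\alpha/N$. Expanding in blocks, write
$$\mathcal P_\alpha p(D)z_a=\sum_{\lambda,\mu}Q_{\lambda\mu}(v_\lambda,z_\mu), \tag{4.1}$$
where $\lambda$ has sign $b$ and $\mu$ has sign $c$. The symbol of $Q_{\lambda\mu}$ is $2p(\xi)q_{abc}$, plus the contribution of the $V_j$ when $N_\lambda\le\delta N$ and $c=a$. We cut it off to slight enlargements of the blocks $\lambda,\mu$.

In case (S) we use symmetry to keep only $N_\lambda\le N_\mu$, halving the terms with equality. Thus $N_\mu\gtrsim N$ in that case.

Let $m$ and $H$ be the smallest and largest of $N,N_\lambda,N_\mu$. Only triples with
$$|\xi_\alpha-\xi_\lambda-\xi_\mu|\le8\delta H \tag{4.2}$$
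contribute. In particular, the two largest frequencies are comparable.

### Symbol classes

Among $\xi,\xi_1,\xi_2$, let $\zeta$ be a variable whose block has frequency $m$, and let $\zeta'$ be another one. A symbol is in $S(A)$ if its derivatives $\partial_\zeta^i\partial_{\zeta'}^j$ are $O(Am^{-i}H^{-j})$ on the enlarged blocks.

Let $B\in S(A)$ be cut off as above. By Fourier series in $(\zeta,\zeta')$, it is $A$ times a summable combination of operators $p_0(D)(p_1(D)f\cdot p_2(D)g)$. Here the $p_i$ are normalized bump functions at scales $N,N_\lambda,N_\mu$. Consequently $B(f,g)=A\mathcal L(f,g)$, and
$$\|B(f,g)\|_2\lesssim Am^{1/2}\|f\|_2\|g\|_2,\qquad\|B(f,g)\|_\infty\lesssim AN\|f\|_2\|g\|_2, \tag{4.3}$$
$$[\![B(f,g),h]\!]\lesssim A\min(N,N_\mu)^{1/2}\|g\|_{L^\infty L^2}[\![f,h]\!], \tag{4.4}$$
$$V\partial_xB(f,g)-B(V\partial_xf,g)-B(f,V\partial_xg)=A\mathcal L(\partial_xV,f,g). \tag{4.5}$$

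Here (4.3) is Bernstein's inequality. For (4.4), use $|p_0(D)(FG)|^2\le(|\check p_0|*|F|^2)(|\check p_0|*|G|^2)$ with $F=p_1(D)f$ and $G=p_2(D)g$. The last factor is $\lesssim\min(N,N_\mu)\|g\|_2^2$. Finally, (4.5) follows from the Leibniz rule and
$$[V\partial_x,p_i(D)]f=\int\partial_y\big\{\check p_i(y)(V(x)-V(x-y))\big\}f(x-y)\,dy=\mathcal L(\partial_xV,f).$$

### Sizes of the interactions

There are three types.

* **LH:** $N_\lambda\le\delta N$. If $c=-a$, then (3.1) gives $Q_{\lambda\mu}\in S((NN_\lambda)^{1/2})$. If $c=a$, the symbol is
$$2p(\xi)q_{aba}+\frac i2p(\xi_2)\Big(\xi+\xi_2+\frac{ab}2W(\xi_1)\Big(\frac\xi{W(\xi)}+\frac{\xi_2}{W(\xi_2)}\Big)\Big).$$
This equals $\sigma_1(\xi,\xi_2)+W(\xi_1)\sigma_2(\xi,\xi_2)$, where $\sigma_1,\sigma_2$ have orders $1,\frac12$ and vanish for $\xi=\xi_2$. So $Q_{\lambda\mu}\in S(N_\lambda)$.
* **HL:** $N_\mu\le\delta N$. This occurs only in case (L), and $Q_{\lambda\mu}\in S(N)$.
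* **HH:** all other terms. Here $N_\lambda\sim N_\mu\sim H$, $m\sim N$, and $Q_{\lambda\mu}\in\xi\, S((H/N)^{1/2})$.

In all cases
$$Q_{\lambda\mu}(v_\lambda,z_\mu)=N^{1/2}\mathcal L(e_\lambda,z_\mu). \tag{4.6}$$

Let $\Omega=a\omega(\xi)-b\omega(\xi_1)-c\omega(\xi_2)$, and suppose $H>H_0$. We claim that $\zeta/\Omega\in S(H^{-1/2})$, and that $1/\Omega\in S(H^{-3/2})$ if the two higher blocks have opposite signs.

If $m>\delta H$, the three frequencies have moduli $x,y,x+y$ with $x,y\sim H$. Then $|\Omega|\ge\omega(x+y)-\omega(x)-\omega(y)\gtrsim H^{3/2}$.

If $m\le\delta H$ and the signs are opposite, the two large terms of $\Omega$ add, with the same conclusion. If the signs agree, then $\Omega=\pm\zeta(\omega[x,y]\pm W(\zeta))$ with $|x|\ge H/C$ and $|x-y|=|\zeta|$. Here $\omega[x,y]\ge H^{1/2}/C$, while $W(\zeta)\le C(\delta H)^{1/2}$.

The derivative bounds follow from the quotient rule, which proves the claim.

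### The corrected variable

We *keep* the following terms of (4.1):

* those with $H\le H_0$;
* the LH terms with $c=a$ and $N_\lambda\le2$;
* the HL terms with $b=a$ and $N_\mu\le2$.

For every other term, let $B_{\lambda\mu}$ have symbol $Q_{\lambda\mu}/(i\Omega)$. Call it *exceptional* if it is HL with $b=a$, and *ordinary* otherwise. The preceding bounds give
$$B_{\lambda\mu}\in S(N^{-1/2})\ \text{ (ordinary)},\qquad B_{\lambda\mu}\in S(N^{1/2}/N_\mu)\ \text{ (exceptional)}. \tag{4.7}$$
Define the $\alpha$-localized function
$$w=p(D)z_a-\sum B_{\lambda\mu}(v_\lambda,z_\mu).$$
When $p=\phi_\alpha$ we call it $w_\alpha$. All sums converge rapidly, since $v$ and $z$ are smooth.

Let $e_\nu^\sharp=N_\nu^{1/2}w_\nu$, formed in case (S). Then
$$e_\nu=e^\sharp_\nu+r_\nu,\qquad r_\nu=\sum_{N_\lambda\le N_\mu,\ N_\mu\gtrsim\max(N_\nu,H_0)}\mathcal L(v_\lambda,v_\mu). \tag{4.8}$$

## 5. Bilinear and energy bounds

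Throughout this section we assume that, for all $\nu$ and all $\kappa$ separated from $\nu$,
$$
\begin{gathered}
\|e_\nu\|_{L^\infty L^2}\le\Gamma,\qquad\mathcal M_\nu(e^\sharp_\nu)\le\Gamma,\qquad\|e_\nu\|_{L^6L^\infty}\le\Gamma N_\nu^{1/4},\\
[\![e_\nu,e_\kappa]\!]\le\Gamma^2\max(N_\nu,N_\kappa)^{-1/4}.
\end{gathered} \tag{5.1}
$$
Then $\|v_\lambda\|_{L^\infty_{t,x}}\lesssim1$ and $\|v_\lambda\|_{L^6L^\infty}\lesssim N_\lambda^{-1/4}$. So (4.8) and Bernstein's inequality give
$$\|r_\nu\|_{L^\infty L^2}=o(1),\quad\|r_\nu\|_{L^6L^2}\lesssim\max(N_\nu,H_0)^{-1/2},\quad\|r_\nu\|_{L^6L^\infty}=o(1)N_\nu^{1/4}. \tag{5.2}$$
In the next three lemmas, $\Lambda=\max(N,N_\nu)$.

**Lemma 5.1.** *If $f$ and $g$ are localized at separated blocks $\alpha$ and $\nu$, then*
$$[\![f,g]\!]\le C\Lambda^{-1/4}\mathcal M_\alpha(f)\mathcal M_\nu(g).$$

*Proof.* If $\Lambda\le H_0$, use Bernstein's inequality and $T\le H_0^{-10}$.

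Otherwise apply (3.3) to $|f|^2$ and $|g^y|^2$, with the fluxes from (3.2). In the variables $(\xi_i-\xi_\alpha)/(\delta N)$, the symbol $\omega[\xi_1,\xi_2]-\omega'(\xi_\alpha)$ and its derivatives are bounded by $C\delta N^{1/2}$. So, after a cutoff, its kernel has $L^1$ norm at most $C\delta N^{1/2}$. Also $\|V_j\|_\infty\lesssim\log(2N)=o(1)\Lambda^{1/2}$. The same statements hold for $\nu$.

Since $\omega'=\frac32\sqrt\beta\langle\xi\rangle^{1/2}+O(1)$, the group velocities of the two blocks differ by at least $\Lambda^{1/2}/C$. Therefore
$$\Lambda^{1/2}\|fg^y\|_{L^2}^2\le C\mathcal M_\alpha(f)^2\mathcal M_\nu(g)^2+(C\delta+o(1))\Lambda^{1/2}[\![f,g]\!]^2 .$$
Take the supremum over $y$ and absorb the last term. ∎

**Lemma 5.2.** *For $\alpha$-localized $f$,*
$$[\![f,r_\nu]\!]\le o(1)\Lambda^{-1/4}\|f\|_{X_\alpha},\qquad\|f\|_{X_\alpha}\lesssim\mathcal M_\alpha(f).$$

*Proof.* Consider a term of (4.8). If $\mu$ is separated from $\alpha$, place $v_\lambda$ in $L^\infty_{t,x}$. This gives $N_\mu^{-1/2}\Lambda^{-1/4}\|f\|_{X_\alpha}$, and $\sum_{N_\mu\gtrsim H_0}N_\mu^{-1/2}\log N_\mu=o(1)$.

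Otherwise $N_\mu\sim\Lambda$, and Hölder's inequality gives $T^{1/6}(N_\lambda\Lambda)^{-1/4}\|f\|_{L^\infty L^2}$, which is summable in $\lambda$. This proves the first bound.

With Lemma 5.1 applied to $f$ and $e_\nu^\sharp$, it yields $\|f\|_{X_\alpha}\lesssim\mathcal M_\alpha(f)+o(1)\|f\|_{X_\alpha}$, and hence the second bound. ∎

Define
$$Z=\sup_\alpha\frac{\|z_\alpha\|_{L^\infty L^2}+\|w_\alpha\|_{X_\alpha}}{d(N_\alpha)},\qquad
\tilde d(N,\Lambda)=\begin{cases}d(N)&\text{in case (S)},\\ \min(N^{1/2},\Lambda^{1/4})&\text{in case (L)}.\end{cases}$$
By smoothness $Z$ is finite. Note that $d(N)\le\tilde d(N,\Lambda)$ for $\Lambda\ge N$.

**Lemma 5.3.** *We have $\|z_\alpha-w_\alpha\|_{L^\infty L^2}\le o(1)Zd(N)$. If $\alpha$ and $\nu$ are well separated, then*
$$[\![z_\alpha,e_\nu]\!]\lesssim Z\Lambda^{-1/4}\tilde d(N,\Lambda).$$

*Proof.* We omit the factor $Z$ and write $B=B_{\lambda\mu}(v_\lambda,z_\mu)$.

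By (4.3) and $mH\lesssim NN_\lambda$, an ordinary term has $L^2$ norm $\lesssim H^{-1/2}d(N_\mu)\lesssim H^{-1/4}d(N)$. There are $O(\log H)$ terms for each dyadic size of $H>H_0$, so their sum is $o(1)d(N)$. An exceptional term has norm $\lesssim N_\mu^{-1/4}$. These terms sum to $O(1)$, which is $o(1)d(N)$ because $N\gtrsim H_0$. This proves the first claim.

For the second claim, $w_\alpha$ obeys the bound by the definition of $Z$, so it suffices to sum $[\![B,e_\nu]\!]$. Ordinary terms fall into three cases.

1. Suppose $\max(N_\lambda,N_\nu)\le2N$. Then $H\sim\Lambda\sim N$. Hölder's inequality gives $N^{-1/2}N_\lambda^{-1/4}N_\nu^{1/4}d(N_\mu)$, which sums to $O(N^{-1/4}d(N))$.
2. Suppose $\max(N_\lambda,N_\nu)>2N$ and $\lambda,\nu$ are separated. Then (4.4) gives $N_\lambda^{-1/2}d(N_\mu)\Lambda^{-1/4}$. For each of the types LH, HL and HH we have $\sum N_\lambda^{-1/2}d(N_\mu)\lesssim d(N)$.
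3. In the remaining case $N_\lambda\sim N_\mu\sim N_\nu\sim\Lambda$, so there are $O(1)$ terms. Hölder's inequality gives $[\![e_\lambda,e_\nu]\!]\lesssim\Lambda^{1/4}$, and then (4.4) gives $\Lambda^{-1/4}d(\Lambda)$. The $L^\infty$ bound in (4.3) gives $(N/\Lambda)^{1/2}d(\Lambda)$. The smaller of the two is $\lesssim\Lambda^{-1/4}\tilde d(N,\Lambda)$.

For an exceptional term, $|N_\lambda/N-1|\le C\delta$, so $\lambda$ and $\nu$ are separated. Then (4.4) gives $N_\mu^{-1/4}\Lambda^{-1/4}$, which sums to $O(\Lambda^{-1/4})$. ∎

Now consider four blocks $\alpha,\nu_1,\nu_2,\kappa$ with largest frequency $\Lambda$, and suppose
$$|\xi_\alpha-\xi_{\nu_1}-\xi_{\nu_2}-\xi_\kappa|\le\Lambda/100. \tag{5.3}$$
Call them *balanced* if all four frequencies exceed $\Lambda/100$.

**Lemma 5.4.** *Under (5.3),*
$$\|f\,\mathcal L(e_{\nu_1},e_{\nu_2},z_\kappa)\|_{L^1_{t,x}}\lesssim Z\|f\|_{X_\alpha}\cdot\begin{cases}T^{2/3}N^{1/2}d(N)&\text{if balanced},\\ \Lambda^{-1/2}\tilde d(N_\kappa,\Lambda)&\text{otherwise}.\end{cases}$$

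*Proof.* In the balanced case, place both factors $e$ in $L^6L^\infty$.

Otherwise order the frequencies as $\Lambda=N_1\ge N_2\ge N_3\ge N_4$. Since $1\le N_4\le\Lambda/100$, (5.3) implies $|N_1-N_2-N_3|\le N_1/20$.

Call a splitting into two pairs *good* if each pair is well separated and contains a frequency $\sim\Lambda$. The splitting $(13)(24)$ is good. If $N_2\ge\frac32N_3$, then $(14)(23)$ is good too. If not, then $N_1\ge\frac32N_2$ and $N_3\ge N_1/4$, so $(12)(34)$ is good.

Thus two of the three splittings are good. One of these two pairs $f$ with one factor $e$ and $z_\kappa$ with the other. Apply Cauchy–Schwarz and Lemma 5.3. ∎

**Proposition 5.5.** *For both choices of $p$ and all $\alpha$-localized $f$,*
$$\|f\,\mathcal P_\alpha w\|_{L^1_{t,x}}\le o(1)Zd(N)\|f\|_{X_\alpha}.$$

*Proof.* We omit the factors $Z$ and $\|f\|_{X_\alpha}$.

*Step 1: the kept terms.* We bound these in $L^1L^2$. The terms with $H\le H_0$ contribute $O(TH_0^2d(N))$. The kept LH terms contribute $O(Td(N))$. By (4.6) and Lemma 5.3, the kept HL terms contribute $O(T^{1/2}N^{1/2}N^{-1/4})=O(T^{1/2}d(N))$.

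*Step 2: the cubic terms.* Let $\mathcal D_\alpha=\partial_t+ia\omega(D)+u_{<\alpha}\partial_x$. For $\alpha$-localized $g$,
$$(\mathcal P_\alpha-\mathcal D_\alpha)g=N^{1/2}\sum_{N_\nu\le\delta N}\mathcal L(e_\nu,g).$$
Together with (4.6), this gives
$$\mathcal D_\mu z_\mu=N_\mu^{1/2}\sum_{\nu,\kappa}\mathcal L(e_\nu,z_\kappa),\qquad \mathcal D_\lambda v_\lambda=\sum_{\nu,\ N_\kappa\gtrsim N_\lambda}(N_\lambda/N_\kappa)^{1/2}\mathcal L(e_\nu,e_\kappa). \tag{5.4}$$
The sums are restricted as in (4.2). In case (S), the first one has $N_\kappa\gtrsim N_\mu$.

Let $B=B_{\lambda\mu}\in S(A)$. By the definition of $B$,
$$\mathcal P_\alpha B(v_\lambda,z_\mu)-Q_{\lambda\mu}(v_\lambda,z_\mu)=B(\mathcal D_\lambda v_\lambda,z_\mu)+B(v_\lambda,\mathcal D_\mu z_\mu)+(\mathcal P_\alpha-\mathcal D_\alpha)B(v_\lambda,z_\mu)+\mathcal T,$$
where
$$\mathcal T=u_{<\alpha}\partial_xB(v_\lambda,z_\mu)-B(u_{<\lambda}\partial_xv_\lambda,z_\mu)-B(v_\lambda,u_{<\mu}\partial_xz_\mu).$$

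Each $v_\nu$ with $N_\nu\le\delta H$ contributes $AN_\nu\mathcal L(v_\nu,v_\lambda,z_\mu)$ to $\mathcal T$. If $v_\nu$ occurs in all three terms of $\mathcal T$, this is (4.5). If it is missing from a term, the derivative in that term acts at frequency $\lesssim N_\nu$. The missing term then has the stated form itself, and can be added and subtracted.

So, apart from the kept terms, $\mathcal P_\alpha w$ is a sum of terms of three kinds:
$$
\begin{aligned}
&\text{(i)}&&A(N_\lambda/N_\kappa)^{1/2}\mathcal L(e_\nu,e_\kappa,z_\mu),&&N_\kappa\gtrsim N_\lambda;\\
&\text{(ii)}&&A(N_\mu/N_\lambda)^{1/2}\mathcal L(e_\lambda,e_\nu,z_\kappa);\\
&\text{(iii)}&&A(H/N_\lambda)^{1/2}\mathcal L(e_\lambda,e_\nu,z_\mu),&&N_\nu\le\delta H.
\end{aligned} \tag{5.5}
$$
Let $\Lambda$ be the largest frequency among $\alpha$ and the three inputs. By (4.2), the intermediate frequency in (i) and (ii) is at most $4\Lambda$. Hence (5.3) holds for small $\delta$, and $\Lambda\gtrsim H>H_0$. There are $O(\log^4\Lambda)$ terms for each dyadic size of $\Lambda$.

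*Step 3: unbalanced terms.* If $B$ is ordinary, all coefficients in (5.5) are $O(1)$, since $H\lesssim NN_\lambda$. The same holds for exceptional terms of kind (ii). By Lemma 5.4, each of these terms contributes $O(\Lambda^{-1/4}d(N))$. In case (S) this uses that the $z$ factor has frequency $\gtrsim N$. The sum is $o(1)d(N)$.

An exceptional term of kind (i) or (iii) contributes
$$\lesssim N^{1/2}N_\mu^{-1}\Lambda^{-1/2}N_\mu^{1/2}\le(N/\Lambda)^{1/2}.$$
The sum is $O(\log^4N)$. This is $o(1)d(N)$, since $N\gtrsim H_0$ and $d(N)=N^{1/4}$.

*Step 4: balanced terms.* There are $O(1)$ choices of the three input blocks. By Lemma 5.4, it suffices to show that the terms with given inputs add up to $N^{-1/2}\mathcal L(e,e,z)$.

For ordinary $B$, the coefficients in (5.5) are $\lesssim N^{-1/2}(N_\lambda/N)^{1/2}$, $N^{-1/2}(N_\mu/N)^{1/2}$ and $N^{-1/2}$ respectively. They sum as required over the intermediate block.

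For exceptional $B$, only kind (ii) can be balanced. Fix $\lambda,\nu,\kappa$. Let $\xi_1,\xi_3,\xi_4$ be the frequencies of $v_\lambda,v_\nu,z_\kappa$, and put $\zeta=\xi_3+\xi_4$ and $\xi=\xi_1+\zeta$. Let $b',c'$ be the signs of $\nu,\kappa$, and set
$$G=a\omega[\xi,\xi_1],\qquad\Sigma_1=aW(\xi)+aW(\xi_1),\qquad\Sigma_2=b'W(\xi_3)+c'W(\xi_4).$$
The inner interaction is not LH, so its symbol is exactly $2\phi_\mu(\zeta)q_{cb'c'}$. For the outer one, $\Omega=\zeta(G-cW(\zeta))$. Summing over the sign $c$ of $\mu$ gives the symbol
$$
\begin{aligned}
&\phi_\mu(\zeta)\frac{i\xi p(\xi)}{4aW(\xi)}\sum_{c=\pm}\frac{(\Sigma_1+cW(\zeta))(\Sigma_2+cW(\zeta))}{cW(\zeta)(G-cW(\zeta))}\\
&\qquad=\phi_\mu(\zeta)\frac{i\xi p(\xi)}{2aW(\xi)}\cdot\frac{\Sigma_1\Sigma_2+(\Sigma_1+\Sigma_2)G+K(\zeta)}{G^2-K(\zeta)} .
\end{aligned} \tag{5.6}
$$
Here $G^2\ge N/C$ and $K(\zeta)\le CN_\mu\le C\delta N$.

Replace $K(\zeta)$ by $0$ in (5.6). The error has size $N^{1/2}N_\mu/N$. It is smooth at scale $N_\mu$ in $\zeta$ and at scale $N$ in the other variables. So the errors sum to $N^{1/2}\mathcal L(v_\lambda,v_\nu,z_\kappa)$.

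What remains is $\phi_\mu(\zeta)$ times a symbol of size $N^{1/2}$ that is smooth at scale $N$ and independent of $\mu$. The sum of the cutoffs $\phi_\mu$ over $2<N_\mu\le\delta N$ is a difference of two normalized bump functions, so its kernel is bounded in $L^1$.

The total is therefore $N^{1/2}\mathcal L(v_\lambda,v_\nu,z_\kappa)=N^{-1/2}\mathcal L(e_\lambda,e_\nu,z_\kappa)$, as required. ∎

Integrating (3.2) gives
$$\mathcal M_\alpha(w)^2\le\|w(0)\|_2^2+3\|w\,\mathcal P_\alpha w\|_{L^1_{t,x}}. \tag{5.7}$$
By Lemma 5.3 and Proposition 5.5, both $\mathcal M_\alpha(w_\alpha)$ and $\|z_\alpha\|_{L^\infty L^2}$ are at most $(Z_0+o(1)Z)d(N)$. Lemma 5.2 then gives $Z\lesssim Z_0+o(1)Z$, so $Z\lesssim Z_0$. Hence, for large $H_0$,
$$\mathcal M_\alpha(w_\alpha)\le2Z_0d(N),\qquad\|z_\alpha\|_{L^\infty L^2}\le2Z_0d(N). \tag{5.8}$$

## 6. Closing the bootstrap

We show that (5.1) implies the same bounds with $\Gamma$ replaced by $C_1R$, where $C_1\ge2$ depends only on $\beta$. Throughout this section we are in case (S) with $d=N^{-1/2}$, so $Z_0\le R$.

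The first two bounds follow from (5.8). For the bilinear bound, write
$$e_\nu e_\kappa^y=e_\nu^\sharp(e_\kappa^\sharp)^y+r_\nu(e_\kappa^\sharp)^y+e_\nu r_\kappa^y$$
and use Lemmas 5.1 and 5.2.

It remains to prove $\|e_\alpha\|_{L^6L^\infty}\le CRN^{1/4}$. For $N\le H_0$ this follows from Bernstein's inequality and $T\le H_0^{-10}$. So let $N>H_0$.

Let $f=e_\alpha^\sharp$, and let $g=N^{1/2}w$ with $p=\xi\phi_\alpha/N$. Then $g=N^{-1}Df+r$, where $r$ is $\alpha$-localized and has the same form as $r_\alpha$ in (4.8). By (5.2), (5.7), Lemma 5.2 and Proposition 5.5, for $f_1,f_2\in\{f,g\}$,
$$\mathcal M_\alpha(f_1)\le CR,\quad\|f_1\|_{X_\alpha}\lesssim1,\quad\|f_1\|_{L^6L^\infty}\lesssim N^{1/4},\quad\|f_1\mathcal P_\alpha f_2\|_{L^1}=o(1).$$
Also, by Hölder's inequality,
$$[\![r,f]\!]\lesssim T^{1/6}N^{-1/4}. \tag{6.1}$$
We will bound the finite quantity
$$Y=\sup_{h\in\mathbb R}\ \langle\delta Nh\rangle^{-1}N^{-3/4}\|\partial_x(f\overline{f^h})\|_{L^2_{t,x}} .$$

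Let $(f_1,f_2,f_3,f_4)$ be $(f,f,f,g)$ or $(g,f,f,f)$. By (3.2) and (3.3), the quantity
$$I=\iint f_1\bar f_2\,J(f_3,f_4)^h-J(f_1,f_2)\,(f_3\bar f_4)^h\,dx\,dt$$
satisfies $|I|\le CR^4$.

The kernels of the $J_{\gamma_j}$ decay rapidly at scale $1/N$. So moving each $V_j$ to the point $x$ gives
$$I=\iint\Big(a\Phi_\omega+\sum_jV_j\Phi_{\gamma_j}\Big)+\frac{\langle Nh\rangle}N\sum_j\iint\mathcal L(\partial_xV_j,f_1,\bar f_2,f_3,\bar f_4), \tag{6.2}$$
where
$$\Phi_\gamma=f_1\bar f_2\,J_\gamma(f_3^h,f_4^h)-J_\gamma(f_1,f_2)\,f_3^h\overline{f_4^h}.$$
If $\xi_i$ denotes the frequency of $f_i$, the symbol of $\Phi_\gamma$ is
$$\gamma[\xi_4,\xi_3]-\gamma[\xi_1,\xi_2]=(\xi_4-\xi_1)\theta_1+(\xi_3-\xi_2)\theta_2. \tag{6.3}$$
Here $2\theta_1$ and $2\theta_2$ are averages of $\gamma''$ over convex combinations of the $\xi_i$.

**The last term of (6.2).** We have
$$[\![\partial_xV_j,f_1]\!]\lesssim\sum_{N_\nu\le\delta N}N_\nu^{1/2}N^{-1/4}\lesssim N^{1/4}.$$
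The product of the other three factors is $O(T^{1/6}N^{1/2})$ in $L^2_{t,x}$. So this term is $o(1)\langle Nh\rangle$.

**The terms $V_j\Phi_{\gamma_j}$.** Here $\theta_1,\theta_2$ have size $N^{-1}$. Each frequency difference in (6.3) is the derivative of a product of two factors, one of them conjugated.

The function $N^{-1}Df$ is the convolution of $f$ with a kernel that decays rapidly at scale $1/N$. By the definition of $Y$ and (6.1), the differentiated product therefore contributes $O(\langle Nh\rangle N^{3/4}(1+Y))$ in $L^2_{t,x}$. The additional translations are absorbed by the decay of the kernels.

Since $\|V_j\|_{L^6L^\infty}\lesssim1$, the other three factors are $O(T^{1/6}N^{1/4})$ in $L^2_{t,x}$. So these terms are $o(1)\langle Nh\rangle(1+Y)$.

**The main term.** In $\iint\Phi_\omega$ we have $\xi_4-\xi_1=\xi_3-\xi_2=:\zeta$. The symbol is $\zeta\theta$, where $\theta=\theta_1+\theta_2$ has size $N^{-1/2}$.

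Substitute $g=N^{-1}Df+r$. In the terms containing $r$, let $\zeta$ act on the pair $(f_2,f_3)$. By (6.1) these terms are
$$\lesssim N^{-1/2}\cdot\langle Nh\rangle N^{3/4}Y\cdot T^{1/6}N^{-1/4}=o(1)\langle Nh\rangle Y.$$

Now subtract the expressions for the two quadruples. What remains is the form in $(f,f,f^h,f^h)$ with symbol $\zeta^2\theta/N$.

With $\theta$ replaced by $\omega''(\xi_\alpha)$, this form equals $N^{-1}\omega''(\xi_\alpha)\|\partial_x(f\overline{f^h})\|_{L^2}^2$. Moreover $|\omega''(\xi_\alpha)|\ge N^{-1/2}/C$.

As in Lemma 5.1, the cut-off symbol $\theta-\omega''(\xi_\alpha)$ has a kernel $k$ with $\int|k(y)|\langle\delta Ny\rangle^2dy\le C\delta N^{-1/2}$. Placing one factor $\zeta$ on each pair bounds its contribution by $C\delta\langle\delta Nh\rangle^2Y^2$.

Altogether,
$$N^{-3/2}\|\partial_x(f\overline{f^h})\|_{L^2}^2\le CR^4+\langle\delta Nh\rangle^2\big(C\delta Y^2+o(1)(1+Y)\big).$$
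Since $\delta$ is small, this gives $Y\le CR^2$.

The Gagliardo–Nirenberg inequality for $|f|^2$ reads $\|f\|_\infty^6\le C\|f\|_2^2\|\partial_x|f|^2\|_2^2$. Integrating in time, we get $\|f\|_{L^6L^\infty}\le CRN^{1/4}$. By (5.2), the same bound holds for $e_\alpha$.

**Proof of Proposition 3.1.** Set $\Gamma=2C_1R$, and then choose $H_0$ large. The best constant in (5.1) on $[0,t]$ is continuous in $t$, because smoothness makes the contributions of high frequencies uniformly small. As $t\to0$ it tends to a value at most $R+o(1)$, by (4.8).

We have shown that whenever this constant is at most $\Gamma$, it is at most $\Gamma/2$. Hence (5.1) holds on $[0,T]$, and (5.8) proves the proposition. ∎

## 7. Proof of Theorem 1

**(a)** The norm $\|U\|_d$ is equivalent to $\sup_\alpha\|v_\alpha\|_2/d(N_\alpha)$, and $\sup_\nu\|e_\nu(0)\|_2\lesssim\|U_0\|_{\mathcal H^0}$. Choose $T$ by Proposition 3.1 for $d=N^{-1/2}$, $d=N^{-4}$ and $d=d_*$.

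The bound for $N^{-4}$ and Lemma 2.2 show that smooth solutions exist on $[0,T]$. The bound for $N^{-1/2}$ controls $\sup_\nu\|e_\nu(t)\|_2$ on this whole interval. For any other weight we can therefore apply Proposition 3.1 on finitely many subintervals, whose number depends only on $R$ and $C_d$. This proves the first estimate in (2.2).

For the second estimate, join two smooth data in the ball by a segment, and let $v^\tau$, $0\le\tau\le1$, be the corresponding solutions. By case 3 of Lemma 2.1, the map $\tau\mapsto v^\tau$ is Lipschitz into $C([0,T];H^k)$ for every $k$.

For fixed $\tau$, a subsequence of difference quotients thus converges weakly, at each time, to a smooth solution of the linearized equation around $v^\tau$ with data $v^1(0)-v^0(0)$. For fixed $t$, the Lipschitz map $\tau\mapsto v^\tau(t)\in L^2$ is differentiable almost everywhere, and its derivative is this limit. Case (L) of Proposition 3.1 and integration in $\tau$ give the second estimate in (2.2).

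Lemma 2.3 now yields the continuous extension and the $\mathcal H^s$ bound. Energy is conserved because $E$ is continuous on $\mathcal H^0$. If $s>1$, then $\mathcal C(U)\lesssim\|U\|_{\mathcal H^s}$, so Lemma 2.1 gives uniqueness in $L^\infty\mathcal H^s$.

**(b)** Let $y(t)=\langle K(D)u,u\rangle$. Then
$$2E=\|\eta+\tfrac12u^2\|_2^2+y-\tfrac14\int u^4\ \ge\ \|\eta+\tfrac12u^2\|_2^2+y-\tfrac14C_\beta y^2 .$$
At $y=2/C_\beta$ we have $y-\frac14C_\beta y^2=1/C_\beta$. By (1.2) and continuity, $y$ never reaches this value. Hence $y<2/C_\beta$ and $\|\eta+\frac12u^2\|_2^2<1/C_\beta$ at all times.

This bounds $\|U(t)\|_{\mathcal H^0}$ by a constant depending only on $\beta$. Part (a) can then be iterated with a fixed time step, which gives global existence and the exponential bound. ∎
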